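\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\diff}{\mathrm{d}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\Pb}{\mathcal{P}}
\newcommand{\Ac}{\mathcal{S}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}

\title{Hamilton--Pontryagin mechanics driven by arbitrary semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stochastic Hamilton--Pontryagin principle is known for continuous noise. We prove it for every c\`adl\`ag semimartingale with values in a separable Hilbert space, on every configuration manifold and between arbitrary finite stopping times. The action uses no additional variables and extends the Stratonovich action. Its critical points are exactly the solutions of the stochastic Euler--Lagrange equations, with jumps in the sense of Marcus. More generally, a rule for the jumps admits such a principle if and only if it is exact symplectic. The principle is compatible with Euler--Poincar\'e reduction. For Tonelli Lagrangians on compact manifolds and finite-dimensional noise, we also obtain a least action principle with deterministic endpoints. Here a growth condition ensures that minimisers obey the equations of motion. It cannot be dropped, because Brownian transport noise can create a Lavrentiev gap.
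\end{abstract}

\tableofcontents

\section{Introduction}

A reliable way to add noise to a mechanical system without destroying its conservation laws is to add it to the action. This idea underlies the symplectic diffusions of Bismut \cite{Bis81} and the stochastic fluid models of Holm \cite{Hol15}. On a general configuration manifold $Q$, Street and Takao \cite{ST23}, extending \cite{BRO09}, studied the Hamilton--Pontryagin action
\begin{equation}\label{eq:old-action}
\int L(q,V)\circ\diff S^0+\sum_{i\ge1}\Gamma_i(q)\circ\diff S^i+\Big\langle p,\circ\,\diff q-V\circ\diff S^0-\sum_{i\ge1}\Xi_i(q)\circ\diff S^i\Big\rangle
\end{equation}
on paths in $TQ\oplus T^*Q$. Their main theorem states that its critical points satisfy
\begin{equation}\label{eq:old-EL}
\begin{gathered}
\diff q=V\circ\diff S^0+\sum_{i\ge1}\Xi_i\circ\diff S^i,\qquad (p-\partial_VL)\circ\diff S^0=0,\\
\diff p=\partial_qL\circ\diff S^0+\sum_{i\ge1}\partial_q\big(\Gamma_i-\scp{p}{\Xi_i}\big)\circ\diff S^i .
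\end{gathered}
\end{equation}
They take $S^0_t=t$, and assume that the other $S^i$ are continuous, mutually orthogonal and have non-zero martingale parts. The paths must also be \emph{compatible}, meaning that they are Stratonovich integrals against the $S^i$. Saha \cite{Sah25} proved that criticality is equivalent to \eqref{eq:old-EL} for any finite family of continuous semimartingales on a deterministic time interval.

The hypothesis that remains is continuity, which excludes Poisson kicks and L\'evy flights. Removing it raises a global problem. A competing path may jump between any two points of phase space, so the action needs a substitute for $\scp{p}{q'-q}$ that is defined for all pairs of points and is stationary only at the correct jump. On the $2$-sphere, every consistent substitute that is linear in the momenta has critical paths which jump in the absence of any noise (Proposition \ref{prop:sphere}). In addition, the jumps need not be summable, and one of them may occur at an unpredictable terminal time.

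Our main result, Theorem \ref{thm:HP}, deals with these difficulties. For any manifold, any smooth Lagrangian, any c\`adl\`ag Hilbert space valued semimartingale and any finite stopping time, we construct an extension of \eqref{eq:old-action} to all c\`adl\`ag semimartingales in $TQ\oplus T^*Q$. Its critical points are precisely the solutions of \eqref{eq:old-EL} with jumps. The jumps may be those of Marcus \cite{Mar81,KPP95}, or may follow any other exact symplectic rule. Theorem \ref{thm:exact} shows that no other rule is possible. The global problem is solved by a term that is independent of the momenta and vanishes on small jumps.

In these statements the terminal position is random, as in \cite{ST23}, and the action is only stationary. We therefore go on to ask whether the dynamics minimises the action between two prescribed points. For Tonelli Lagrangians on compact manifolds, Theorem \ref{thm:least} shows that minimisers exist, that trajectories minimise over short times, and that minimisers are trajectories under a growth condition. Without noise, that condition is superfluous \cite{CV85}. With Brownian noise it is not (Proposition \ref{prop:lav}).

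\paragraph{Related works.}
The closest results are those of \cite{ST23,Sah25}. Lagrange--Poincar\'e reduction for continuous noise is developed in \cite{Sah26}, a phase space principle in \cite{LCO07}, and principles driven by continuous rough paths in \cite{CHLN22,HL26}. A Hamilton principle for L\'evy noise was proposed in \cite{WCD19}. The computation there is formal, as both the path and the noise are differentiated in time.

We borrow several ideas. Integration of two-point functions along semimartingales comes from \cite{Pic91,Coh96}, and our jump terms are modelled on discrete Hamilton--Pontryagin actions \cite{BRM09}. Lemma \ref{lem:K} removes unwanted zeros from a primitive of a symplectic form, a problem treated in \cite{Tan18,Str20} by moving the zeros to infinity. Our construction is local and stays affine in the momenta. In Section \ref{sec:least} we factor out the flow of the noise, as in \cite{Dos77,Bis81}; pathwise minimisers for random potentials appear in \cite{EKMS00}. The last example adapts the mechanism of \cite{Man34,BM85}.

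\paragraph{Plan of the paper.}
\begin{itemize}
\item Section \ref{sec:prelim} fixes notation and describes the stochastic integral we use.
\item Section \ref{sec:HP} constructs the action, proves the variational principle and determines the possible jump rules.
\item Section \ref{sec:EP} treats Euler--Poincar\'e reduction.
\item Section \ref{sec:least} treats minimisation between prescribed endpoints.
\item Section \ref{sec:examples} gives three examples which mark the limits of these results.
\end{itemize}

\section{Preliminaries and notations}\label{sec:prelim}

\subsection{The Pontryagin bundle}

Let $Q$ be a connected smooth manifold of dimension $n\ge1$ without boundary. On $T^*Q$ we have $\theta=p\,\dd q$ and $\omega=-\dd\theta$, and Hamiltonian vector fields are defined by $\omega(X_f,\cdot)=\dd f$. Put $\Pb=TQ\oplus T^*Q$. A point $Z=(q,V,p)$ of $\Pb$ projects to $z=(q,p)\in T^*Q$. A tangent vector $Y\in T_Z\Pb$ projects to $y\in T_z(T^*Q)$ and to $\delta q\in T_qQ$. Given a smooth, possibly degenerate, Lagrangian $L:TQ\to\R$, we set
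\[
E(Z)=\scp{p}{V}-L(q,V).
\]

Let $\Hs$ be a separable Hilbert space, and let $h\mapsto(\Xi_h,\Gamma_h)$ be a continuous linear map from $\Hs$ to $\mathfrak X(Q)\times C^\infty(Q)$. For $\Hs=\R^d$ this means $\Xi_h=\sum h^i\Xi_i$ and $\Gamma_h=\sum h^i\Gamma_i$. We write
\[
H_h(z)=\scp{p}{\Xi_h(q)}-\Gamma_h(q),\qquad X_h=X_{H_h}.
\]

\subsection{Stochastic calculus with jumps}

The filtration satisfies the usual conditions, and semimartingales are c\`adl\`ag. Each finite-dimensional manifold $M$ is embedded as a closed submanifold of a Euclidean space. A semimartingale in $N=M\times\Hs$ is a semimartingale of the ambient space with values in $N$. A map on $N$ is called \emph{smooth} if it is $C^\infty$ and its derivatives of every order $k\ge0$ are bounded on bounded sets. Maps are extended to the ambient space by the nearest-point projection and a cut-off equal to one near $M$.

A \emph{two-point function} is a smooth function $F(x,x')$ on $N\times N$ with $F(x,x)=0$. We write $F=O_k$ if $F=O(|x'-x|^k)$ locally near the diagonal. A family $D^\epsilon$ of semimartingales is \emph{bounded} if, for every $T$, the variables $|D^\epsilon_0|+\sup_{t\le T}|\int_0^t b\,\diff D^\epsilon|$ are bounded in probability, uniformly in $\epsilon$ and in predictable $b$ with $|b|\le1$. Any sequence converging in the semimartingale topology is bounded. The symbol $\OP(\epsilon^k)$ stands for $\epsilon^k$ times a family of random variables bounded in probability.

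\begin{lemma}\label{lem:I}
Let $x_t$ be a semimartingale in $N$ and $F$ a two-point function. As the mesh of a partition $(t_k)$ tends to zero, $\sum_kF(x_{t_k\wedge t},x_{t_{k+1}\wedge t})$ converges in probability, locally uniformly in $t$, to
\begin{equation}\label{eq:I}
I_t(F)=\int_0^tF_1(x_-)\,\diff x+\frac12\int_0^tF_2(x_-)\,\diff[\![x]\!]^c+\sum_{0<u\le t}\big(F(x_{u-},x_u)-F_1(x_{u-})\Delta x_u\big).
\end{equation}
Here $F_k(x)=\partial_{x'}^kF(x,x)$, and $[\![x]\!]^c$ is the continuous part of the tensor quadratic variation. For smooth $f$ and two-point functions $F,G$, the following hold.
\begin{enumerate}[(a)]
\item $\Delta I_t(F)=F(x_{t-},x_t)$ and $I_t(f(x')-f(x))=f(x_t)-f(x_0)$.
\item $I(f(x)F)=\int f(x_-)\,\diff I(F)$ and $I(FG)=[I(F),I(G)]$.
\item If $F=O_3$, then $I_t(F)=\sum_{0<u\le t}F(x_{u-},x_u)$.
\item The integrals of $F$ along a bounded family form a bounded family.
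\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:I}. Since $I(F)$ is a limit of pathwise sums, it does not depend on the embedding and it respects smooth substitutions. For the same reason, processes which agree on an event have the same integrals on that event.

\section{Stochastic Hamilton--Pontryagin principle with jumps}\label{sec:HP}

Fix an arbitrary $\Hs$-valued semimartingale $S$. The Lagrangian is integrated against a continuous real semimartingale $S^0$, the main case being $S^0_t=t$. Fix also a stopping time $\tau$ with $0<\tau<\infty$. We work on $[0,\tau]$, since any initial stopping time can be moved to $0$ by shifting the filtration. Inside a two-point function, $h$ and $h^0$ denote the increments of the variables occupied by $S$ and $S^0$.

\begin{remark}
Infinite series of the kind used in \cite{ST23} fit this setting. Let $e_i=(\Xi_i,\Gamma_i)$, and let $\|\cdot\|_k$ be increasing Sobolev seminorms defining the $C^\infty$ topology. Suppose that $S^i=M^i+A^i$ starts at zero, that the $M^i$ are orthogonal martingales, and that
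\[
\sum_i\Big(\|e_i\|_k^2\,\mathbb E[M^i]_k+\|e_i\|_k\,\mathbb E\int_0^k|\diff A^i|\Big)<\infty\quad\text{for every }k.
\]
If $c_k>0$ decreases fast enough, then $S=\sum_ie_iS^i$ is a semimartingale in the Hilbert space with squared norm $\sum_kc_k\|\cdot\|_k^2$.
\end{remark}

\subsection{The equations of motion}

We must first say how the state responds to a jump of the noise.

\begin{definition}
A \emph{jump rule} is a smooth map $(z,h)\mapsto\Phi_h(z)$ from $T^*Q\times\Hs$ to $T^*Q$ such that
\[
f\circ\Phi_h=f+X_hf+\tfrac12X_h^2f+O(|h|^3)
\]
locally uniformly, for every $f\in C^\infty(T^*Q)$. It is \emph{exact} if $\Phi_h^*\theta-\theta$ is an exact form for every $h$.
\end{definition}

\begin{lemma}\label{lem:rule}
If every $\Xi_h$ is complete, then the time-one flows of the fields $X_h$ form an exact jump rule, called the Marcus rule. Exact jump rules also exist without completeness.
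\end{lemma}

See Appendix \ref{app:rule}. For an exact rule we choose a smooth function $A_h(z)$ with
\begin{equation}\label{eq:A}
\Phi_h^*\theta-\theta=\dd A_h,\qquad A_h=\Gamma_h+\tfrac12\Xi_h\Gamma_h+O(|h|^3).
\end{equation}
For the Marcus rule we take $A_h=\int_0^1\Gamma_h\circ\phi_{uh}\,\diff u$, where $\phi_h$ is the time-one flow of $\Xi_h$. Any other rule agrees with the local flow of $X_h$ to second order in $h$. Thus \eqref{eq:A} holds everywhere once the additive constant is chosen so that it holds at one point.

For $f\in C^\infty(T^*Q)$, let $Xf(z)\in\Hs$ represent the functional $h\mapsto X_hf(z)$, and define
\begin{equation}\label{eq:diamond}
\begin{split}
\int_0^tXf\diamond\diff S={}&\int_0^tXf(z_-)\,\diff S+\tfrac12[Xf(z),S]^c_t\\
&+\sum_{0<u\le t}\big(f\circ\Phi_{\Delta S_u}-f-X_{\Delta S_u}f\big)(z_{u-}).
\end{split}
\end{equation}
A \emph{lift} of $X_f$ is a vector field $U$ on $\Pb$ that projects to $X_f$.

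\begin{definition}
A $\Pb$-valued semimartingale $Z$ solves the \emph{stochastic Euler--Lagrange equations} on $[0,\tau]$ if, for every $f\in C^\infty(T^*Q)$ and every lift $U$ of $X_f$,
\begin{equation}\label{eq:EL}
f(z_t)-f(z_0)=-\int_0^tUE(Z)\circ\diff S^0+\int_0^tXf\diamond\diff S,\qquad t\le\tau.
\end{equation}
\end{definition}

In coordinates $U=f_p\partial_q-f_q\partial_p+u\,\partial_V$ with $u$ arbitrary, so that
\[
-UE=f_qV+f_p\,\partial_qL-u\,(p-\partial_VL).
\]
For continuous processes, \eqref{eq:EL} is therefore the system \eqref{eq:old-EL}, written without charts. For $S^0_t=t$ and the Marcus rule, it says that $p=\partial_VL$ on $[0,\tau)$ and that the equations for $q$ and $p$ hold in the sense of \cite{KPP95}. Comparing jumps in \eqref{eq:EL} gives
\begin{equation}\label{eq:jump}
z_t=\Phi_{\Delta S_t}(z_{t-}),\qquad 0<t\le\tau.
\end{equation}

\subsection{The action}

In canonical coordinates, put $\Theta(z,z')=\frac12\scp{p+p'}{q'-q}$. Direct calculation gives
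\begin{align}
\dd\Theta(y,y')+\theta(y)-\theta(y')&=\tfrac12\omega(z'-z,y+y'),\label{eq:Theta1}\\
\Theta(z,w)+\Theta(w,z')-\Theta(z,z')&=-\tfrac12\omega(w-z,z'-z).\label{eq:Theta2}
\end{align}
We need a global substitute for $\Theta$.

\begin{definition}
A \emph{constraint function} is a function on $T^*Q\times T^*Q$ of the form
\begin{equation}\label{eq:K}
K(z,z')=\scp{p}{\nu_1(q,q')}+\scp{p'}{\nu_2(q,q')}+\kappa(q,q'),
\end{equation}
where $\nu=(\nu_1,\nu_2)$ is a smooth vector field and $\kappa$ a smooth function on $Q\times Q$, such that:
\begin{enumerate}[(K1)]
\item $K=\Theta+O_3$ in canonical coordinates;
\item if $\nu(q,q')=0$ and $\partial_qK(z,z')+p=0$, then $z=z'$.
\end{enumerate}
\end{definition}

Associated with $K$ is the one-form $\beta(y,y')=\dd K(y,y')+\theta(y)-\theta(y')$. Condition (K2) says that $z=z'$ as soon as $\beta_{(z,z')}(y,y')=0$ for all $y$ and all vertical $y'$. By (K1) and \eqref{eq:Theta1},
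\begin{equation}\label{eq:beta}
\beta_{(z,z')}(y,y')=\tfrac12\omega(z'-z,y+y')+O(|z'-z|^2)
\end{equation}
for bounded $y,y'$. In particular, $\beta$ vanishes at every point of the diagonal.

On $\R^n$ one can take $K=\Theta$. In general, topology may force $\nu$ to have zeros off the diagonal. The following lemma arranges for the second equation in (K2) to fail at each of them.

\begin{lemma}\label{lem:K}
Every manifold $Q$ admits a constraint function.
\end{lemma}

\begin{proof}
Choose a Riemannian metric. On a small closed neighbourhood $C$ of the diagonal of $Q\times Q$, set
\[
\nu_1=\tfrac12\exp_q^{-1}q',\qquad\nu_2=-\tfrac12\exp_{q'}^{-1}q,\qquad\kappa=0.
\]
Near the diagonal, $K-\Theta$ is $O_2$ and antisymmetric in $(z,z')$. Hence it is $O_3$, which is (K1). Inside $C$ the field $\nu$ vanishes only when $q=q'$, and there $\partial_qK+p=\frac12(p-p')$. So (K2) holds over $C$.

By the relative transversality theorem, $\nu$ extends to $Q\times Q$ with only non-degenerate zeros outside $C$. These form a closed discrete set. Surround them by a locally finite family of disjoint balls, each lying in a product chart and avoiding $C$.

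Consider one such zero, and let $e_1\in\R^{2n}$ be the direction of $q^1$. The vector $\partial_{q^1}\nu$ is non-zero there. As $2n\ge2$, some matrix of positive determinant maps it to $-e_1$. Since $GL^+(2n)$ is connected, there is a smooth $GL^+(2n)$-valued function on the ball which equals this matrix at the centre and the identity near the boundary. Multiply $\nu$ by this function. The zero set is unchanged, and now $\partial_{q^1}\nu=-e_1$ at the centre. Finally, choose $\kappa$ supported in the balls, with $\partial_{q^1}\kappa=1$ at each centre. Over each centre, and for all $p,p'$,
\[
\partial_{q^1}K+p_1=-p_1+1+p_1=1.
\]
This proves (K2).
\end{proof}

Fix an exact jump rule and a constraint function. For any $\Pb$-valued semimartingale $Z$, define the \emph{action} as the following integral along $(Z,S,S^0)$:
\begin{equation}\label{eq:action}
\begin{gathered}
\Ac[Z]=I_\tau(\Lambda),\qquad\Lambda=J-\tfrac12\big(E(Z)+E(Z')\big)h^0,\\
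J=A_h(z)+K(\Phi_h(z),z').
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:J}
In canonical coordinates,
\begin{equation}\label{eq:J}
J=\Theta(z,z')-\tfrac12\big(H_h(z)+H_h(z')\big)+O_3.
\end{equation}
Consequently, \eqref{eq:action} equals \eqref{eq:old-action} when $Z$ and $S$ are continuous.
\end{lemma}

\begin{proof}
Only second-order jets matter, so we may assume that $w=\Phi_h(z)$ is given by the local flow of $X_h$. Since $\Gamma_h=\theta(X_h)-H_h$ and $H_h$ is conserved by this flow, the trapezoidal rule gives $A_h(z)=\Theta(z,w)-H_h(z)+O(|h|^3)$. Also $w-z=X_h(z)+O(|h|^2)$. By (K1) and \eqref{eq:Theta2},
\[
J=\Theta(z,z')-H_h(z)-\tfrac12\dd H_h(z'-z)+O_3,
\]
which is \eqref{eq:J}. Along continuous processes, the $O_3$ term contributes nothing and the trapezoidal sums converge to Stratonovich integrals.
\end{proof}

\subsection{The variational principle}

\begin{definition}
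A \emph{variation} of $Z$ is a family of $\Pb$-valued semimartingales $Z^\epsilon$, indexed by a sequence $\epsilon\downarrow0$, such that $q^\epsilon_0=q_0$, $q^\epsilon_\tau=q_\tau$, and the family $(Z^\epsilon-Z)/\epsilon$ is bounded. The path $Z$ is \emph{critical} if $(\Ac[Z^\epsilon]-\Ac[Z])/\epsilon\to0$ in probability for every variation.
\end{definition}

A \emph{tangent process} is a $T\Pb$-valued semimartingale $Y$ lying over $Z$. We set $\delta\Ac(Y)=I_\tau(\dd\Lambda(Y,Y'))$, where $\dd$ acts on $(Z,Z')$ only.

\begin{theorem}[Hamilton--Pontryagin principle for arbitrary semimartingales]\label{thm:HP}
For every $\Pb$-valued semimartingale $Z$, the following are equivalent.
\begin{enumerate}
\item $Z$ is critical for the action \eqref{eq:action}.
\item $\delta\Ac(Y)=0$ almost surely for every tangent process $Y$ with $\delta q_0=0$ and $\delta q_\tau=0$.
\item $Z$ solves the stochastic Euler--Lagrange equations \eqref{eq:EL} on $[0,\tau]$.
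\end{enumerate}
In that case, $\Ac[Z^\epsilon]-\Ac[Z]=\OP(\epsilon^2)$ for every variation.
\end{theorem}

We prepare the proof with two lemmas. Define
\[
B(Y,Y')=\beta_{(\Phi_hz,z')}(T\Phi_h\,y,y')-\tfrac12\big(\dd E(Y)+\dd E(Y')\big)h^0,
\]
and let $\Ec(Y)=I(B)$ be its integral along $(Y,S,S^0)$. Writing
\[
\beta_t(y,y')=\beta_{(\Phi_{\Delta S_t}z_{t-},\,z_t)}(T\Phi_{\Delta S_t}\,y,y'),
\]
we have $\Delta\Ec_t(Y)=\beta_t(y_{t-},y_t)$.

\begin{lemma}[First variation]\label{lem:first}
For every tangent process,
\begin{equation}\label{eq:first}
\delta\Ac(Y)=\scp{p_\tau}{\delta q_\tau}-\scp{p_0}{\delta q_0}+\Ec_\tau(Y).
\end{equation}
If $Z^\epsilon$ is a variation and $Y^\epsilon$ is the orthogonal projection of $D^\epsilon=(Z^\epsilon-Z)/\epsilon$ onto $T_Z\Pb$, then
\begin{equation}\label{eq:taylor}
\Ac[Z^\epsilon]-\Ac[Z]=\epsilon\,\delta\Ac(Y^\epsilon)+\OP(\epsilon^2)=\epsilon\,\Ec_\tau(Y^\epsilon)+\OP(\epsilon^2).
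\end{equation}
\end{lemma}

\begin{proof}
The definition of $\beta$ and \eqref{eq:A} give
\begin{equation}\label{eq:dJ}
\dd J(y,y')=\theta(y')-\theta(y)+\beta(T\Phi_h\,y,y').
\end{equation}
Now \eqref{eq:first} follows from Lemma \ref{lem:I}(a).

Taylor's formula, applied to the extension of $\Lambda$, reads
\[
\Lambda(Z+\epsilon D,Z'+\epsilon D')=\Lambda(Z,Z')+\epsilon\,\dd\Lambda(Y,Y')+\epsilon^2R,
\]
where $Y,Y'$ are the tangential parts of $D,D'$. The remainder $R$ is smooth in all its arguments, including $\epsilon$, and vanishes on the diagonal. We integrate along the bounded family $(\epsilon,D^\epsilon,Z,S,S^0)$ and use Lemma \ref{lem:I}(d). This gives the first equality in \eqref{eq:taylor}. At $t=0$ and $t=\tau$ we have $q^\epsilon_t=q_t$, so Taylor's formula for the projection $\Pb\to Q$ gives $\delta q^\epsilon_t=\OP(\epsilon)$. The second equality then follows from \eqref{eq:first}.
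\end{proof}

\begin{lemma}\label{lem:key}
For every tangent process $Y$ and every real semimartingale $a$,
\begin{equation}\label{eq:product}
\Ec(aY)=\int a_-\,\diff\Ec(Y)+\tfrac12[a,\Ec(Y)]+\tfrac12\sum_{0<u\le\cdot}\Delta a_u\,\beta_u(-y_{u-},y_u).
\end{equation}
If \eqref{eq:jump} holds and $U$ is a lift of $X_f$, then for $t\le\tau$,
\begin{equation}\label{eq:test}
\Ec_t(U(Z))=f(z_0)-f(z_t)-\int_0^tUE(Z)\circ\diff S^0+\int_0^tXf\diamond\diff S.
\end{equation}
\end{lemma}

\begin{proof}
Since $B$ is linear in the pair $(Y,Y')$,
\[
B(aY,a'Y')=aB(Y,Y')+\tfrac12(a'-a)B(Y,Y')+\tfrac12(a'-a)B(-Y,Y').
\]
By \eqref{eq:beta} we have $B(-Y,Y')=O_2$, so the last term is $O_3$. Parts (b) and (c) of Lemma \ref{lem:I} give \eqref{eq:product}.

For the second claim, put
\[
B_f=\beta\big(T\Phi_hX_f(z),X_f(z')\big),\qquad G_f=\tfrac12\big(X_hf(z)+X_hf(z')\big).
\]
Differentiate \eqref{eq:J} along the vector field $(X_f(z),X_f(z'))$. This field is tangent to the diagonal, so the remainder is still $O_3$. Using \eqref{eq:dJ}, \eqref{eq:Theta1} and $X_fH_h=-X_hf$, we find
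\[
B_f=\tfrac12\omega\big(z'-z,X_f(z)+X_f(z')\big)+G_f+O_3=f(z)-f(z')+G_f+O_3.
\]
Under \eqref{eq:jump}, $B_f$ vanishes at every jump. Let $G_f(u)$ be the value of $G_f$ at the jump at time $u$. Lemma \ref{lem:I}(c) yields
\[
I_t(B_f)+f(z_t)-f(z_0)=I_t(G_f)+\sum_{0<u\le t}\big(f(z_u)-f(z_{u-})-G_f(u)\big).
\]
On the other hand, \eqref{eq:I} gives
\[
I_t(G_f)=\int_0^tXf(z_-)\,\diff S+\tfrac12[Xf(z),S]^c_t+\sum_{0<u\le t}\big(G_f(u)-X_{\Delta S_u}f(z_{u-})\big).
\]
Both sums converge absolutely. By \eqref{eq:jump} they add up to the sum in \eqref{eq:diamond}. As $\Ec(U(Z))=I(B_f)-\int UE(Z)\circ\diff S^0$, this proves \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HP}]
Choose a lift of $X_f$ for each ambient coordinate function $f$ on $T^*Q$. Add finitely many fields spanning the $V$-directions; these are lifts of the zero field. We obtain lifts $U_1,\dots,U_m$ which span $T\Pb$ at every point. A surjective bundle map has a smooth right inverse, so every tangent process can be written as $\sum_ja_jU_j(Z)$ with real semimartingales $a_j$.

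\emph{3 implies 1.} Equation \eqref{eq:jump} holds, so $\beta_t=0$ for all $t\le\tau$. By \eqref{eq:test}, each $\Ec(U_j(Z))$ vanishes on $[0,\tau]$. By \eqref{eq:product}, so does $\Ec(Y)$ for every tangent process $Y$. Now \eqref{eq:taylor} gives $\Ac[Z^\epsilon]-\Ac[Z]=\OP(\epsilon^2)$.

\emph{1 implies 2.} Choose a complete metric on $Q$, and split $Y$ into $\delta q$ and covariant components $\delta V,\delta p$. Let $Z^\epsilon$ be the parallel transport of $(V+\epsilon\,\delta V,p+\epsilon\,\delta p)$ along the geodesic from $q$ to $\exp_q(\epsilon\,\delta q)$. The endpoints are fixed, and $Z^\epsilon=Z+\epsilon Y+\epsilon^2\rho(\epsilon,Y)$ with $\rho$ smooth. By Lemma \ref{lem:I}(a) and (d), this is a variation and $\delta\Ac(Y^\epsilon)=\delta\Ac(Y)+\OP(\epsilon)$. Hence $\delta\Ac(Y)=0$ by \eqref{eq:taylor}.

\emph{2 implies 3.} We first show that
\begin{equation}\label{eq:vanish}
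\Ec(Y)=0\ \text{ on }[0,\tau)\quad\text{for every tangent process }Y.
\end{equation}
Let $u>0$ and let $c\in C_c^\infty(0,u)$ be deterministic. The tangent process $c\,1_{[0,\tau)}Y$ vanishes at $0$ and at $\tau$, and it coincides with $cY$ on the event $\{\tau>u\}$. By \eqref{eq:first} and \eqref{eq:product}, almost surely on that event,
\[
0=\int_0^uc\,\diff\Ec(Y)=-\int_0^u\dot c_t\,\Ec_t(Y)\,\diff t.
\]
Let $u$ run over the rationals and $c$ over countable $C^1$-dense sets. Then almost surely $\Ec(Y)$ has zero distributional derivative on $(0,\tau)$. It is right-continuous and starts at zero, so \eqref{eq:vanish} follows.

Next we identify the jumps before $\tau$. Take $Y=U_j(Z)$, and let $a$ be the integral of the two-point function $\beta_{(\Phi_hz,z')}(0,y')$, so that $\Delta a_t=\beta_t(0,y_t)$. For $t<\tau$, \eqref{eq:vanish} gives
\[
0=\Delta\Ec_t(aY)-a_{t-}\Delta\Ec_t(Y)=\beta_t(0,y_t)^2.
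\]
Since $\Delta\Ec_t(Y)=0$, we also have $\beta_t(y_{t-},0)=0$. The $U_j$ span, so $\beta_t=0$.

At time $\tau$, \eqref{eq:first} and \eqref{eq:vanish} give $\beta_\tau(y_{\tau-},y_\tau)=0$ whenever $\delta q_0=0$ and $\delta q_\tau=0$. The choice $Y_t=t\,1_{[0,\tau)}(t)\,U_j(Z_t)$ shows that $\beta_\tau(y,0)=0$ for all $y$. Now take $1_{[\tau,\infty)}$ times each of finitely many vector fields spanning the $p$-directions. This shows that $\beta_\tau(0,y')=0$ for all vertical $y'$.

Each $T\Phi_h$ is symplectic, and hence invertible. Condition (K2) therefore yields \eqref{eq:jump} for all $t\le\tau$. It follows that $\Ec(Y)$ is continuous on $[0,\tau]$, so \eqref{eq:vanish} extends to $t=\tau$. Finally, \eqref{eq:test} gives \eqref{eq:EL}.
\end{proof}

\begin{remark}
Suppose that $S$ and $Z$ are continuous and $\tau$ is deterministic. Then \eqref{eq:jump} is automatic, and the last implication uses only the continuous tangent processes $c\,U(Z)$. We thus recover the principle of \cite{Sah25}. For a general stopping time, discontinuous variations are needed even if the noise is continuous (Section \ref{sec:stop}).
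\end{remark}

\begin{remark}
No compatibility has been assumed. It is asked in \cite{ST23} whether compatibility follows from adaptedness. It does not, even for a Brownian motion $W$. By the Kunita--Watanabe inequality, a process compatible with $(t,W_t)$ has an absolutely continuous finite variation part, whereas that of $|W|$ is a local time.
\end{remark}

\subsection{Variational jump rules}

We now show that exactness is also necessary, even if the jump term in the action may be chosen freely.

\begin{theorem}\label{thm:exact}
Let $L$ be hyperregular and $S^0_t=t$. A jump rule is exact if and only if there is a smooth function $\widetilde J(Z,Z',h)$, with $\widetilde J(Z,Z',0)=\scp{p}{q'-q}+O_2$, such that for every $S$ and $\tau$ all solutions of \eqref{eq:EL} are critical for $I_\tau(\widetilde J)-\int_0^\tau E(Z)\,\diff t$.
\end{theorem}

The condition at $h=0$ only asks that the classical action be recovered on smooth paths when there is no noise.

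\begin{proof}
For an exact rule, take $\widetilde J=J$. Conversely, fix $h$ and $z$. Choose $t_*>0$ small, $\tau=2t_*$ and $S=h1_{[t_*,\infty)}$. Follow the noiseless dynamics backwards from $z$ and forwards from $\Phi_h(z)$. This gives a solution which jumps from $z$ to $\Phi_h(z)$ at time $t_*$. On paths which are smooth on either side of $t_*$, the action equals
\[
\int_0^\tau\big(\scp{p}{\dot q}-E\big)\diff t+\widetilde J(Z_{t_*-},Z_{t_*},h).
\]
Vary within this class, with arbitrary one-sided values $Y,Y'$ at $t_*$. After integration by parts, criticality becomes
\[
\theta(y)-\theta(y')+\dd\widetilde J(Y,Y')=0.
\]
Let $\iota:T^*Q\to\Pb$ be the section defined by $p=\partial_VL$. Taking $Y=T\iota\,y$ and $Y'=T\iota\,T\Phi_h\,y$ shows that $\Phi_h^*\theta-\theta$ is the differential of $z\mapsto\widetilde J(\iota z,\iota\Phi_hz,h)$.
\end{proof}

\begin{remark}
The necessity argument involves only a single map $\Phi_h$, so it also applies to It\^o equations. For $\Xi=q\,\partial_q$ on $\R$ and $\Gamma=0$, the It\^o jump $(q,p)\mapsto((1+h)q,(1-h)p)$ multiplies $\omega$ by $1-h^2$. It therefore comes from no action of this kind.
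\end{remark}

\section{Symmetry reduction}\label{sec:EP}

Let $Q=G$ be a connected Lie group and let $S^0_t=t$. Left translation identifies $Z$ with $(g,v,\mu)\in G\times\mathfrak g\times\mathfrak g^*$. Suppose that $L=\ell(v)$, that $\Gamma=0$, and that $\Xi_h(g)=g\xi_h$ with $\xi_h\in\mathfrak g$. The Marcus rule is then
\[
\Phi_h(g,\mu)=\big(g\exp\xi_h,\ \mathrm{Ad}^*_{\exp\xi_h}\mu\big),\qquad A=0.
\]

Reduction requires an invariant constraint function. Fix $\xi_*\in\mathfrak g\setminus\{0\}$ and a cut-off $\chi$ which equals one near the identity and has compact support in an exponential chart. With $k=g^{-1}g'$, set
\begin{equation}\label{eq:KG}
K(k,\mu,\mu')=\tfrac12\chi(k)\scp{\mu+\mu'}{\log k}+(1-\chi(k))\scp{\mu-\mu'}{\xi_*}.
\end{equation}
The action \eqref{eq:action} becomes
\begin{equation}\label{eq:red}
\Ac_{\rm red}=\int_0^\tau\big(\ell(v)-\scp{\mu}{v}\big)\diff t+I_\tau\Big(K\big(\exp(-\xi_h)\,g^{-1}g',\ \mathrm{Ad}^*_{\exp\xi_h}\mu,\ \mu'\big)\Big).
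\end{equation}
It depends on $g$ only through the increments $g_s^{-1}g_t$.

\begin{theorem}[Euler--Poincar\'e reduction with jumps]\label{thm:EP}
The function \eqref{eq:KG} is a constraint function. For any semimartingale $(g,v,\mu)$, the following are equivalent.
\begin{enumerate}
\item The path is critical for \eqref{eq:action}.
\item The action \eqref{eq:red} is stationary, in probability, under arbitrary semimartingale perturbations $v+\epsilon\,\delta v$ and $\mu+\epsilon\,\delta\mu$, combined with
\[
g_s^{-1}g_t\longmapsto\exp(-\epsilon\eta_s)\,g_s^{-1}g_t\exp(\epsilon\eta_t),
\]
where $\eta$ is any $\mathfrak g$-valued semimartingale with $\eta_0=\eta_\tau=0$.
\item We have $\mu=\delta\ell/\delta v$ on $[0,\tau)$, and on $[0,\tau]$ the pair $(g,\mu)$ solves the Marcus system
\[
\diff\mu=\mathrm{ad}^*_v\mu\,\diff t+\mathrm{ad}^*_\xi\mu\diamond\diff S,\qquad\diff g=gv\,\diff t+g\xi\diamond\diff S.
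\]
\end{enumerate}
\end{theorem}

\begin{proof}
Near the diagonal, \eqref{eq:KG} is antisymmetric and agrees with $\Theta$ to first order, which gives (K1). Its derivatives in $\mu$ and $\mu'$ are $\frac12\chi\log k\pm(1-\chi)\xi_*$. Both vanish only if $\chi=1$ and $\log k=0$, that is, if $g=g'$. There $\partial_qK+p=\frac12(p-p')$, so (K2) holds.

The perturbations in 2 come from $(g\exp(\epsilon\eta),v+\epsilon\,\delta v,\mu+\epsilon\,\delta\mu)$. They realise every tangent process $Y$ with $\delta q_0=0$ and $\delta q_\tau=0$, and by \eqref{eq:taylor} the derivative of the action is $\delta\Ac(Y)$. So 2 is statement 2 of Theorem \ref{thm:HP}.

For fixed $\eta\in\mathfrak g$, the Hamiltonian vector field of $\scp{\mu}{\eta}$ is $(g\eta,\mathrm{ad}^*_\eta\mu)$. As $E=\scp{\mu}{v}-\ell(v)$, a lift of $X_f$ with $v$-component $u$ satisfies
\[
-UE=\dd f(gv,\mathrm{ad}^*_v\mu)-\scp{\mu-\delta\ell/\delta v}{u}.
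\]
Hence 3 is \eqref{eq:EL}, and Theorem \ref{thm:HP} applies.
\end{proof}

\section{Least action with prescribed endpoints}\label{sec:least}

In this section $Q$ is compact, $\Hs=\R^d$, $S^0_t=t$, and we use the Marcus rule. The Lagrangian is Tonelli: it is superlinear in $V$, and $\partial_V^2L$ is positive definite. Let $\mathcal H$ be its Legendre transform. A trajectory aimed at a prescribed point will in general anticipate the noise, so we first extend the action to anticipating paths.

We use the following facts from \cite[Sections 3 and 4]{KPP95}; see \cite{CF19} for a pathwise treatment. Marcus equations with smooth coefficients have locally unique solutions and obey the ordinary chain rule. The solution of
\[
\diff\psi_t=\Xi(\psi_t)\diamond\diff S,\qquad\diff F_t=\Gamma(\psi_t)\diamond\diff S,\qquad(\psi_0,F_0)=(\mathrm{id},0),
\]
has a version that is c\`adl\`ag in $\mathrm{Diff}(Q)\times C^\infty(Q)$, and its spatial derivatives solve the differentiated equations. By the chain rule, the symplectic maps
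\[
\Psi_t(x,\zeta)=\big(\psi_t(x),\ ((T_x\psi_t)^*)^{-1}(\zeta+\dd F_t(x))\big)
\]
then solve $\diff\Psi_t=X(\Psi_t)\diamond\diff S$.

Fix a sample point. A \emph{motion} is a path $q_t=\psi_t(x_t)$ with $x$ absolutely continuous. Its \emph{velocity} is $V_t=T\psi_t\,\dot x_t$, and its action is
\[
\mathcal A_{s,t}[q]=\int_s^t\widetilde L_r(x_r,\dot x_r)\,\diff r+F_t(x_t)-F_s(x_s),\qquad\widetilde L_r=L\circ T\psi_r-\dd F_r.
\]
The Legendre transform of $\widetilde L_t$ is $\widetilde{\mathcal H}_t=\mathcal H\circ\Psi_t$. A motion is a \emph{trajectory} if $x$ is the projection of a solution of Hamilton's equations for $\widetilde{\mathcal H}_t$. These notions extend those of Section \ref{sec:HP}, as the next lemma shows.

\begin{lemma}\label{lem:transfer}
Suppose that a semimartingale $Z$ satisfies $\diff q=V\diff t+\Xi(q)\diamond\diff S$ on $[0,\tau]$. Then almost surely $q$ is a motion with velocity $V$, and $\Ac[Z]=\mathcal A_{0,\tau}[q]$. If $Z$ solves \eqref{eq:EL}, then $q$ is almost surely a trajectory.
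\end{lemma}

The proof is in Appendix \ref{app:transfer}.

\begin{theorem}[Least action]\label{thm:least}
Outside a single null set, the following hold for all $T>0$ and all $a,b\in Q$.
\begin{enumerate}
\item Among the motions with $q_0=a$ and $q_T=b$, there is one that minimises $\mathcal A_{0,T}$.
\item A minimiser is a trajectory if and only if its velocity is essentially bounded. Every minimiser is a trajectory if, in charts and locally uniformly in $q$,
\begin{equation}\label{eq:growth}
|\partial_qL|+(1+|V|)\,|\partial_VL|\le C(1+|L|).
\end{equation}
\item For each trajectory on $[0,T]$ there is $\delta>0$ such that, on every subinterval of length at most $\delta$, it is the unique minimiser between its endpoints.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:growth} holds, for instance, when $L$ is a kinetic energy minus a potential.

\begin{proof}
Fixing the endpoints of $q$ fixes those of $x$, so we are minimising $\int\widetilde L_t(x,\dot x)\,\diff t$. On $[0,T]$, the spatial derivatives of $\psi_t^{\pm1}$ and $F_t$ of each order are bounded. Hence $\widetilde L_t$ is superlinear uniformly in $t$, and its derivatives in $(x,\dot x)$ are bounded on compact sets. This permits the following classical arguments.

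1. A minimising sequence has equi-integrable velocities. A subsequence therefore converges uniformly and weakly in $W^{1,1}$. Integral functionals are lower semicontinuous for this convergence when the integrand is bounded below, measurable in $t$, continuous in $(x,\dot x)$ and convex in $\dot x$ \cite{Iof77}. Applying this in charts shows that the limit is a minimiser.

2. Trajectories have bounded velocity. Conversely, if $\dot x$ is bounded, we may differentiate the action under the integral sign along smooth perturbations supported in a chart. By the du Bois-Reymond lemma, $\partial_{\dot x}\widetilde L_t$ agrees almost everywhere with an absolutely continuous function whose derivative is $\partial_x\widetilde L_t$. The Legendre transform turns this into Hamilton's equations.

Under \eqref{eq:growth}, superlinearity gives $|\partial_x\widetilde L_t|+|\partial_{\dot x}\widetilde L_t|\le C'(1+|\widetilde L_t|)$. By Gronwall's inequality, $1+|\widetilde L_t|$ changes by a bounded factor under small shifts of $(x,\dot x)$. A multiple of the integrable function $1+|\widetilde L_t(x_t,\dot x_t)|$ thus dominates the difference quotients. The preceding argument then applies without any bound on $\dot x$.

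3. Let $(x_t,\zeta_t)$ be the solution of Hamilton's equations. For each $s$, choose $f_s\in C^\infty(Q)$ with $\dd f_s(x_s)=\zeta_s$, bounded in $C^2$ uniformly in $s$. The Hamiltonian vector fields are locally bounded in $C^1$, uniformly in time. Hence there is $\delta>0$, independent of $s$, such that their flow carries the graph of $\dd f_s$ to a graph for $s\le t\le(s+\delta)\wedge T$.

By the method of characteristics, this is the graph of $\dd u_t$. Here $u$ is Lipschitz in $t$ and smooth in space, and $\partial_tu+\widetilde{\mathcal H}_t(\dd u)=0$ except at the countably many jump times. For any absolutely continuous curve $\gamma$, Fenchel's inequality gives
\[
\frac{\diff}{\diff t}u_t(\gamma_t)=\scp{\dd u_t}{\dot\gamma_t}-\widetilde{\mathcal H}_t(\dd u_t(\gamma_t))\le\widetilde L_t(\gamma_t,\dot\gamma_t)\quad\text{a.e.}
\]
Equality holds exactly when $\dot\gamma_t=\partial_\zeta\widetilde{\mathcal H}_t(\dd u_t(\gamma_t))$. This equation is Lipschitz in $\gamma$, and $x$ is its only solution starting from $x_s$. Integrating the inequality completes the proof.
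\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Spurious jumps on the sphere}

The term $\kappa$ in \eqref{eq:K} has no counterpart in \eqref{eq:old-action}. It is nevertheless indispensable, already on $S^2$.

\begin{proposition}\label{prop:sphere}
Let $Q$ be a compact Riemannian manifold with Euler characteristic $\chi(Q)\notin\{0,1\}$. Let $L=\frac12|V|^2$, $S=0$, $S^0_t=t$ and $\tau=2$. If $K$ has the form \eqref{eq:K} with $\kappa=0$ and satisfies (K1), then \eqref{eq:action} has a discontinuous critical point.
\end{proposition}

\begin{proof}
By (K1), both $\nu_1$ and $\nu_2$ equal $\frac12(q'-q)+O(|q'-q|^2)$. The field $(-\nu_1,\nu_2)$ therefore points out of a thin tubular neighbourhood of the diagonal of $Q\times Q$. If it had no zero off the diagonal, the Poincar\'e--Hopf theorem would give $\chi(Q)^2=\chi(Q)$. So $\nu(a,b)=0$ for some $a\ne b$, and $\beta$ vanishes at $((a,0),(b,0))$.

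Let $V=p=0$ throughout, with $q_t=a$ for $t<1$ and $q_t=b$ for $t\ge1$. Along this path $\dd E=0$, so $\Ec(Y)=0$ for every $Y$. Lemma \ref{lem:first} does not use (K2), and it shows that the path is critical.
\end{proof}

\subsection{An unpredictable terminal time}\label{sec:stop}

Let $Q=\R$, $L=\frac12V^2$, $\Xi=\partial_q$, $\Gamma=0$ and $S^0_t=t$. Let $S=W$ be a Brownian motion and $\tau$ an independent exponential time of rate one, in the filtration generated by $W$ and $1_{[\tau,\infty)}$. The compensator of $1_{[\tau,\infty)}$ is $t\wedge\tau$. Hence every continuous adapted process $D$ with $D_\tau=0$ satisfies
\[
0=\mathbb E\big[|D_\tau|\wedge1\big]=\mathbb E\int_0^\tau(|D_t|\wedge1)\,\diff t.
\]
Thus continuous variations with a fixed endpoint cannot move $q$ at all.

Take $q_t=\frac12t^2+W_t$ and $V_t=p_t=t$. Perturbing $V$ and $p$ by $\epsilon\,\delta V$ and $\epsilon\,\delta p$ changes the action by $\epsilon^2\int_0^\tau(\frac12\delta V^2-\delta p\,\delta V)\,\diff t$. This path is therefore critical among continuous variations, although it violates the equation $\diff p=0$.

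\subsection{A Lavrentiev gap created by Brownian noise}

Let $Q=(\R/2\pi\mathbb Z)^4$, with coordinates $q=(q^0,q^\perp)$ and $q^\perp=(q^1,q^2,q^3)$. Let $S=W$ be a three-dimensional Brownian motion, $\Xi_i=\partial_{q^i}$ and $\Gamma=0$. Then $\psi_t(x)=x+(0,W_t)$. Define
\[
u(q)=\Big(\sum_{i=1}^3\sin^2q^i\Big)^3-\sin^4q^0,\qquad L(q,V)=\tfrac12|V|^2+\alpha(q)\exp\big(|V|^{50}\big),
\]
where $\alpha=e^{-1/u}$ if $u>0$ and $\alpha=0$ otherwise. This is a smooth autonomous Tonelli Lagrangian.

\begin{proposition}\label{prop:lav}
Almost surely, the following holds for all sufficiently small $T>0$. Among the motions from $0$ to $(T^{2/3},0)$ in time $T$, the least action is at most $T^{-0.02}$, while every motion with bounded velocity has action at least $T^{-1}$. In particular, no minimiser is a trajectory.
\end{proposition}

\begin{proof}
Almost surely, $t^{0.51}\le|W_t|\le t^{0.49}$ for all small $t$. The upper bound follows from the law of the iterated logarithm. The lower bound is the Dvoretzky--Erd\H{o}s rate of escape in dimension three \cite{DE51}, after time inversion. Below, $T$ is small enough for these bounds, and for the elementary inequalities we use, to hold on $(0,T]$.

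Take $x_t=(t^{2/3},-tW_T/T)$. The resulting motion has the required endpoints, and $|q^\perp_t|\le2t^{0.49}$. Therefore $u(q_t)\le64\,t^{2.94}-t^{8/3}/16\le0$, so $\alpha(q_t)=0$. Its action is
\[
\tfrac23T^{1/3}+\frac{|W_T|^2}{2T}\le T^{-0.02}.
\]

Now let $x$ be Lipschitz, lifted to $\R^4$ with $x_0=0$. Then $|x_t|<t^{0.9}$ for small $t>0$, while $|x_T|\ge T^{2/3}>T^{0.9}$. Let $s\in(0,T)$ be the first positive time at which $|x_s|=s^{0.9}$. For $t\in[s/2,s]$ we have $|q^0_t|\le t^{0.9}$ and $\frac12t^{0.51}\le|q^\perp_t|\le1$. Hence
\[
u(q_t)\ge16^{-3}t^{3.06}-t^{3.6}\ge s^4.
\]
The mean of $|\dot x|$ over $[s/2,s]$ is at least $2(1-2^{-0.9})s^{-0.1}\ge0.9\,s^{-0.1}$. By Jensen's inequality, the action is at least
\[
\frac s2\exp\big(0.9^{50}s^{-5}-s^{-4}\big)\ge\frac1s\ge\frac1T.\qedhere
\]
\end{proof}

\section{Summary and discussion}

The equivalence between the Hamilton--Pontryagin principle and the stochastic Euler--Lagrange equations holds for all c\`adl\`ag semimartingale noise, on all manifolds and up to all finite stopping times. Exactness of the jump rule is the only structural requirement, and it is necessary. The action depends on a choice of constraint function, but its critical points do not.

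Minimisation is more delicate. It describes the dynamics over short times, and between arbitrary endpoints under \eqref{eq:growth}, but the corresponding statement for all Tonelli Lagrangians is false. Our least action theorem is limited to compact manifolds and finitely many noise components, and we have not found the weakest growth condition under which it holds. Infinite-dimensional configuration spaces, and jumps in the process $S^0$ that multiplies the Lagrangian, are not treated here.

\begin{thebibliography}{EKMS00}
\bibitem[BM85]{BM85} J.~M. Ball and V.~J. Mizel. One-dimensional variational problems whose minimizers do not satisfy the Euler--Lagrange equation. \emph{Arch. Rational Mech. Anal.} 90, 1985.
\bibitem[Bis81]{Bis81} J.-M. Bismut. \emph{M\'ecanique al\'eatoire}. Lecture Notes in Math. 866, Springer, 1981.
\bibitem[BRM09]{BRM09} N. Bou-Rabee and J.~E. Marsden. Hamilton--Pontryagin integrators on Lie groups, Part I. \emph{Found. Comput. Math.} 9, 2009.
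\bibitem[BRO09]{BRO09} N. Bou-Rabee and H. Owhadi. Stochastic variational integrators. \emph{IMA J. Numer. Anal.} 29, 2009.
\bibitem[CF19]{CF19} I. Chevyrev and P.~K. Friz. Canonical RDEs and general semimartingales as rough paths. \emph{Ann. Probab.} 47, 2019.
\bibitem[CV85]{CV85} F.~H. Clarke and R.~B. Vinter. Regularity properties of solutions to the basic problem in the calculus of variations. \emph{Trans. Amer. Math. Soc.} 289, 1985.
\bibitem[Coh96]{Coh96} S. Cohen. G\'eom\'etrie diff\'erentielle stochastique avec sauts 1. \emph{Stochastics Stochastics Rep.} 56, 1996.
\bibitem[CHLN22]{CHLN22} D. Crisan, D.~D. Holm, J.-M. Leahy and T. Nilssen. Variational principles for fluid dynamics on rough paths. \emph{Adv. Math.} 404, 2022.
\bibitem[Dos77]{Dos77} H. Doss. Liens entre \'equations diff\'erentielles stochastiques et ordinaires. \emph{Ann. Inst. H. Poincar\'e B} 13, 1977.
\bibitem[DE51]{DE51} A. Dvoretzky and P. Erd\H{o}s. Some problems on random walk in space. \emph{Proc. Second Berkeley Symposium}, 1951.
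\bibitem[EKMS00]{EKMS00} W. E, K. Khanin, A. Mazel and Ya. Sinai. Invariant measures for Burgers equation with stochastic forcing. \emph{Ann. of Math.} 151, 2000.
\bibitem[Hol15]{Hol15} D.~D. Holm. Variational principles for stochastic fluid dynamics. \emph{Proc. R. Soc. A} 471, 2015.
\bibitem[HL26]{HL26} R. Hu and M. Leok. Rough variational principles and applications to adjoint systems. arXiv:2609.06337.
\bibitem[Iof77]{Iof77} A.~D. Ioffe. On lower semicontinuity of integral functionals I. \emph{SIAM J. Control Optim.} 15, 1977.
\bibitem[KPP95]{KPP95} T.~G. Kurtz, \'E. Pardoux and P. Protter. Stratonovich stochastic differential equations driven by general semimartingales. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 31, 1995.
\bibitem[LCO07]{LCO07} J.-A. L\'azaro-Cam\'i and J.-P. Ortega. Stochastic Hamiltonian dynamical systems. arXiv:math/0702787.
\bibitem[Man34]{Man34} B. Mani\`a. Sopra un esempio di Lavrentieff. \emph{Boll. Un. Mat. Ital.} 13, 1934.
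\bibitem[Mar81]{Mar81} S.~I. Marcus. Modeling and approximation of stochastic differential equations driven by semimartingales. \emph{Stochastics} 4, 1981.
\bibitem[M\'et82]{Met82} M. M\'etivier. \emph{Semimartingales}. De Gruyter, 1982.
\bibitem[Pic91]{Pic91} J. Picard. Calcul stochastique avec sauts sur une vari\'et\'e. \emph{S\'eminaire de Probabilit\'es XXV}, Springer, 1991.
\bibitem[Sah25]{Sah25} A. Saha. On stochastic variational principles. arXiv:2504.06411.
\bibitem[Sah26]{Sah26} A. Saha. Stochastic implicit Lagrange--Poincar\'e reduction. arXiv:2601.08994.
\bibitem[Str20]{Str20} B. Stratmann. Nowhere vanishing primitive of a symplectic form. arXiv:2003.02602.
\bibitem[ST23]{ST23} O.~D. Street and S. Takao. Semimartingale driven mechanics and reduction by symmetry for stochastic and dissipative dynamical systems. arXiv:2312.09769.
\bibitem[Tan18]{Tan18} X. Tang. Removing a ray from a noncompact symplectic manifold. arXiv:1812.00444.
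\bibitem[WCD19]{WCD19} P. Wei, Y. Chao and J. Duan. Hamiltonian systems with L\'evy noise: symplecticity, Hamilton's principle and averaging principle. arXiv:1812.11395.
\end{thebibliography}

\appendix
\section{Auxiliary proofs}

\subsection{Proof of Lemma \ref{lem:I}}\label{app:I}

Put $\bar x_u=x_{t_k}$ for $u\in(t_k,t_{k+1}]$. On each such interval, apply It\^o's formula for Hilbert space valued semimartingales \cite[Section 27]{Met82} to $F(x_{t_k},\cdot)$. The sum in the lemma becomes
\begin{multline*}
\int_0^t\partial_{x'}F(\bar x,x_-)\,\diff x+\frac12\int_0^t\partial^2_{x'}F(\bar x,x_-)\,\diff[\![x]\!]^c\\
+\sum_{0<u\le t}\big(F(\bar x_u,x_u)-F(\bar x_u,x_{u-})-\partial_{x'}F(\bar x_u,x_{u-})\Delta x_u\big).
\end{multline*}
As the mesh tends to zero, $\bar x_u\to x_{u-}$ for every $u>0$. The integrands are locally bounded, uniformly over partitions. The summands are pathwise bounded by a constant times the summable quantity $|\Delta x_u|^2$. The stochastic and ordinary dominated convergence theorems give \eqref{eq:I}.

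Properties (a) and (c), and the first identity in (b), are now immediate. The second identity in (b) holds because $(FG)_1=0$ and $(FG)_2=F_1\otimes G_1+G_1\otimes F_1$.

For (d), let $x^\epsilon$ be a bounded family. Its suprema on $[0,T]$ are bounded in probability. By stopping, the same is true of its integrals of $b\,f(x^\epsilon_-)$, for smooth $f$ and predictable $|b|\le1$. Integration by parts then bounds the scalar quadratic variation $[x^\epsilon]_T$ in probability. The last two terms of \eqref{eq:I} have total variation at most $[x^\epsilon]_T$ times the supremum of $|\partial_{x'}^2F|$ over a ball containing the path. This proves (d).\qed

\subsection{Proof of Lemma \ref{lem:rule}}\label{app:rule}

Let $\Xi$ be a complete vector field with flow $\phi_u$. The time-one flow of the Hamiltonian $\scp{p}{\Xi}-\Gamma$ is
\[
(q,p)\longmapsto\big(\phi_1(q),\ ((T_q\phi_1)^*)^{-1}(p+\dd A)\big),\qquad A=\int_0^1\Gamma\circ\phi_u\,\diff u.
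\]
It pulls $\theta$ back to $\theta+\dd A$. In the complete case we apply this to $(\Xi_h,\Gamma_h)$. In general we apply it to $(\chi(|h|^2\rho)\,\Xi_h,\Gamma_h)$, where $\rho:Q\to[1,\infty)$ is smooth and proper, and $\chi\in C_c^\infty(\R)$ equals one near $0$. These fields are compactly supported, and they agree with $\Xi_h$ on any given compact set when $h$ is small. In both cases the required expansion at $h=0$ holds.

It remains to bound the derivatives for $|h|\le R$. By weak compactness of balls in $\Hs$ and the Arzel\`a--Ascoli theorem, the sets
\[
\{\Xi_h:|h|\le R\}\quad\text{and}\quad\{\chi(\lambda\rho)\,\Xi_h:|h|^2\le\lambda\le R^2\}
\]
are compact in $\mathfrak X(Q)$. In each case the relevant set consists of complete fields. By continuous dependence, their orbits starting in a compact set remain in a compact set for times in $[0,1]$. The variational equations and Gronwall's inequality now give the bounds.\qed

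\subsection{Proof of Lemma \ref{lem:transfer}}\label{app:transfer}

Let $\Upsilon_t$ denote either $(\psi_t,F_t)$ or $\Psi_t$, and let $x$ be adapted with locally Lipschitz paths. We claim that $\Upsilon_t(x_t)$ solves the same Marcus equation as $\Upsilon$, with the additional drift $T\Upsilon_t\,\dot x_t\,\diff t$. To see this, split each increment along a partition as
\[
\big(\Upsilon_{t_{k+1}}(x_{t_k})-\Upsilon_{t_k}(x_{t_k})\big)+\big(\Upsilon_{t_{k+1}}(x_{t_{k+1}})-\Upsilon_{t_{k+1}}(x_{t_k})\big).
\]
The sum of the second terms tends to $\int T\Upsilon_t\,\dot x_t\,\diff t$. In the first term, $x_{t_k}$ is $\mathcal F_{t_k}$-measurable and may be substituted into the It\^o form of the equation for $\Upsilon$. The coefficients are then evaluated at $\Upsilon_{t-}(x_{t_k})$, which tends to $\Upsilon_{t-}(x_t)$. Dominated convergence, as in Appendix \ref{app:I}, proves the claim.

Write $V_t=\sum_jb^j_tN_j(q_t)$, with finitely many smooth vector fields $N_j$ on $Q$ and c\`adl\`ag adapted coefficients $b^j$. Solve the random ordinary differential equation
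\[
\dot x=\sum_jb^j_t\,(\psi_t^*N_j)(x),\qquad x_0=q_0.
\]
By the claim, $\psi_t(x_t)$ and $q_t$ solve the same Marcus equation, driven by $(\int b\,\diff t,S)$. They therefore agree on $[0,\tau]$, and $q$ is a motion with velocity $V$. The $F$-component of the claim reads
\begin{equation}\label{eq:IA}
F_\tau(x_\tau)=I_\tau(A_h(q))+\int_0^\tau\dd F_t(\dot x_t)\,\diff t.
\end{equation}

Next, let $r=q'-\phi_h(q)$, computed in the ambient space of $Q$. The equation for $q$ says that $I(r)=\int V\diff t$. Hence $I(|r|^2)=0$, by Lemma \ref{lem:I}(b). Identify covectors with ambient vectors using the induced metric. By \eqref{eq:K} and (K1), uniformly on bounded sets,
\[
K(\Phi_hz,z')=\tfrac12\scp{\bar p+p'}{r}+O(|r|^2),
\]
where $\bar p$ is the momentum of $\Phi_hz$. The remainder has zero integral, since its Riemann sums are dominated by a multiple of those of $|r|^2$. By Lemma \ref{lem:I}(b), the first term has integral $\int\scp{p}{V}\,\diff t$. Thus
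\[
\Ac[Z]=I_\tau(A_h(q))+\int_0^\tau L(q,V)\,\diff t,
\]
which equals $\mathcal A_{0,\tau}[q]$ by \eqref{eq:IA}.

Finally, suppose that $Z$ solves \eqref{eq:EL}. Then $\diff z=X_{\mathcal H}\,\diff t+X\diamond\diff S$. Let $\tilde z$ solve Hamilton's equations for $\widetilde{\mathcal H}_t$, starting from $z_0$. Since $\Psi_t$ is symplectic, the claim shows that $\Psi_t(\tilde z_t)$ solves the same equation as $z$, up to the exit time of $\tilde z$ from any compact set. By local uniqueness, $\tilde z_t=\Psi_t^{-1}(z_t)$ on $[0,\tau]$ up to these times. The right-hand side is bounded on $[0,\tau]$, so $\tilde z$ does not explode there, and $q$ is a trajectory.\qed

\end{document}
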